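\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\LL}{\mathcal L}
\newcommand{\de}{\partial}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The logarithmic threshold in Liouville theorems]{The logarithmic threshold in Liouville theorems for Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the quadratic growth assumed in Liouville theorems for Hessian equations is in general optimal, up to a power of the logarithm. Let $n$ be even. For the $p$-Monge-Amp\`ere equation in $\R^n$ with $8\le p\le n/2$, and for the complex $k$-Hessian equation in $\C^n$ with $n/2<k<n$, we construct smooth non-quadratic entire admissible solutions which grow at least like $|X|^2/\log^a|X|$ and whose Hessian grows at most like $\log^a|X|$. Conversely, we prove that no such solution exists when $a$ is small. It follows that these equations admit no third derivative estimate of Calabi type.
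\end{abstract}

\maketitle

\section{Introduction}

By the theorem of J\"orgens, Calabi and Pogorelov \cite{J,Ca,P}, convex entire solutions of $\det D^2u=1$ are quadratic polynomials. For other Hessian equations
\begin{equation}\label{eq}
P(D^2u)=1
\end{equation}
admissibility alone does not force rigidity, as Warren \cite{W} showed. Liouville theorems therefore carry an extra hypothesis. One possibility is convexity or semiconvexity - see \cite{SY,ZZ,QYZZ}. The other is the {\it quadratic growth} condition
\begin{equation}\label{growth}
u(X)\ge C^{-1}|X|^2-C,
\end{equation}
sometimes accompanied by a quadratic upper bound.

For the $k$-Hessian equation, rigidity under \eqref{growth} was proved for convex solutions in \cite{BCGJ} and for $(k+1)$-convex ones in \cite{LRW}. Chu and Dinew \cite{CD} treated a general class of operators under their condition D. For the $k$-Hessian equation, Hu and Jiao \cite{HJ} recently removed all hypotheses except \eqref{growth}. Under two-sided quadratic growth, rigidity was proved by Dinew \cite{D} for the $p$-Monge-Amp\`ere equation. For the complex Monge-Amp\`ere equation we refer to \cite{CL,HS}.

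Bao, Chen, Guan and Ji \cite{BCGJ} asked whether the growth condition can be weakened, and Chu and Dinew asked for the optimal assumptions. Warren's examples grow exponentially and are unbounded below. They leave open the possibility that $|X|^{2-\ve}\le u\le|X|^{2+\ve}$ at infinity is enough, or even that $u\to+\infty$ is. Our main result shows that this is not so. The operators are defined in Section \ref{prelim}.

\begin{theorem}\label{main}
Let $n$ be even and let $P$ be one of the following operators:
\begin{itemize}
\item[(R)] the $p$-Monge-Amp\`ere operator on $\R^n$, with $8\le p\le n/2$;
\item[(C)] the complex $k$-Hessian operator on $\C^n$, with $n/2<k<n$.
\end{itemize}
Let $a>1$ in case {\rm(R)} and $a>k/(n-k)$ in case {\rm(C)}. Then \eqref{eq} has a smooth entire admissible solution $u$ which is not a quadratic polynomial and satisfies
\begin{equation}\label{bounds}
u(X)\ge\frac{|X|^2}{C\log^a(2+|X|)}-C,\qquad |D^2u(X)|\le C\log^a(2+|X|).
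\end{equation}
In case {\rm(R)} any given $a>0$ is allowed once $p\ge p_0(a)$.
\end{theorem}

In particular $u=|X|^{2+o(1)}$ at infinity. The simplest instance is $\sigma_3(u_{i\bar j})=1$ in $\C^4$. The next theorem shows that powers of the logarithm are exactly the scale on which rigidity is lost.

\begin{theorem}\label{lio}
Let $P$ be the $p$-Monge-Amp\`ere operator with $p<n$, or the real or complex $k$-Hessian operator with $2\le k\le n$. There are $q>0$ and $\alpha\in(0,1)$, depending only on $P$, such that every smooth admissible solution of \eqref{eq} in $B_1$ with $|D^2u|\le\Lambda$, $\Lambda\ge2$, satisfies
\begin{equation}\label{EK}
|D^2u(X)-D^2u(0)|\le e^{\Lambda^q}|X|^\alpha\quad\text{in }B_1.
\end{equation}
Consequently, a smooth entire admissible solution with $|D^2u|\le C\log^{a}(2+|X|)$ for some $a<1/q$ is a quadratic polynomial.
\end{theorem}

We list two corollaries. The first weakens the growth condition in the theorems of \cite{HJ} and \cite{CD}.

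\begin{corollary}\label{cor1}
Let $P$ be the real $k$-Hessian operator, $2\le k\le n$. There is $b>0$ such that every smooth entire admissible solution with
\[
u(X)\ge C^{-1}|X|^2\log^{-b}(2+|X|)-C
\]
is a quadratic polynomial. The same holds for solutions of the $p$-Monge-Amp\`ere equation, $p<n$, which satisfy condition D of \cite{CD}; then $b$ also depends on the constants in that condition.
\end{corollary}

For the real and complex Monge-Amp\`ere equations, Calabi's computation bounds third derivatives polynomially in terms of second derivatives \cite{Ca,RS}. The second corollary rules this out for the operators (R) and (C), and shows that the exponential in \eqref{EK} is necessary.

\begin{corollary}\label{cor2}
Let $P$ and $a$ be as in Theorem \ref{main}. Suppose that $\Psi$ is nondecreasing and that $|D^3u(0)|\le\Psi(\sup_{B_1}|D^2u|)$ for all smooth admissible solutions in $B_1$. Then $\Psi(\Lambda)\ge\exp(c\Lambda^{1/a})$ for some $c>0$ and all large $\Lambda$.
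\end{corollary}

Let us describe the solutions. Split $X=(x,y)$ into two blocks of equal dimension. Equation \eqref{eq} has quadratic solutions $\frac12(A|x|^2+B|y|^2)$ with $L=\sqrt{A/B}$ arbitrarily large. At each large scale our solution resembles such a quadratic where $|x|\ll|y|$, and its mirror image where $|y|\ll|x|$. The two pieces meet along a wall near $\{|x|=|y|\}$. In coordinates which make one of the quadratics round, the wall has thickness $1/L$ and small capacity. Hence $L$ changes by at most a factor $1+CL^{-\kappa}$ from one scale to the next, which gives $L\le C\log^{1/\kappa}|X|$. At the origin, on the other hand, symmetry forces $A=B$.

The iteration is an improvement of flatness in the manner of Caffarelli and Savin \cite{CC,Sa}. A logarithmic drift along a family of quadratics also occurs in the unstable free boundary problem \cite{ASW}. The proof of Theorem \ref{lio} follows the scheme of the Evans-Krylov theorem, arranged so that the weak Harnack inequality is only used with universal ellipticity constants.

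Some questions are not settled here. Theorem \ref{main} does not cover the {\it real} $k$-Hessian equation, for which our barrier is not admissible, and we do not know whether Corollary \ref{cor1} holds there with a power $|X|^{2-\ve}$. We do not claim that our examples satisfy condition D, nor that the ranges of $n,p,k$ and $a$ are optimal.

\bigskip

The paper is organized as follows. Section \ref{prelim} collects notation and classical results. The barriers are constructed in Section \ref{barriers}, and the main estimates are proved in Section \ref{estimates}. Theorem \ref{main} is proved in Section \ref{entire}. Theorem \ref{lio} and the corollaries are proved in Section \ref{liouville}.

\section{Preliminaries}\label{prelim}

\subsection{The operators}
For a real symmetric matrix $M$ with eigenvalues $\lambda_i$, the $p$-Monge-Amp\`ere and $k$-Hessian operators are
\[
\prod_{i_1<\dots<i_p}(\lambda_{i_1}+\dots+\lambda_{i_p})\qquad\text{and}\qquad\sigma_k(\lambda).
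\]
In these cases we put $M^*=M$. On $\C^n=\R^{2n}$, with complex structure $\mathcal J$, we let $M^*=\frac12(M+\mathcal J^TM\mathcal J)$ be the Hermitian part of $M$. The complex $k$-Hessian operator is $\sigma_k$ of the $n$ eigenvalues of the Hermitian form $M^*$.

We normalize $P$ by $P(I)=1$; this only multiplies solutions by a constant. Let $N$ be the degree of $P$, let $\Gamma$ be the component of $\{P>0\}$ containing $I$, and put $F=P^{1/N}$. A function is {\it admissible} if its Hessian lies in $\Gamma$. From now on a {\it solution} is a smooth admissible solution of \eqref{eq}. We write $M\succeq M'$ if $M-M'\in\overline\Gamma$. The following facts are standard - see \cite{G,HL}.

\begin{enumerate}
\item $\Gamma$ is a convex cone containing the positive definite matrices. On $\Gamma$ the function $F$ is concave and $DF>0$. If $M\succeq M'\in\Gamma$, then $M\in\Gamma$ and $F(M)\ge F(M')$.
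\item For $M\in\Gamma$ and symmetric $Y$ we have $P(M+tY)=P(M)\prod_{i=1}^N(1+te_i)$ with real $e_i$. Moreover $M+tY\in\Gamma$ if and only if all factors are positive, and all $e_i\ge0$ if $Y\ge0$.
\item For the operators of Theorem \ref{lio}, $|M^*|\le C\tr M$ on $\overline\Gamma$.
\end{enumerate}

Let $u$ be a solution and $\LL=F^{ij}(D^2u)\de_{ij}$. By concavity and homogeneity,
\begin{equation}\label{lin}
\LL u=1,\qquad \LL w\ge F(D^2w)\quad\text{for admissible }w.
\end{equation}
Equation \eqref{eq} with admissibility is equivalent to $\hat F(D^2u)=0$, where
\[
\hat F(M)=\sup\{t:\ M-tI\in\Gamma,\ F(M-tI)\ge1\}.
\]
This operator is continuous and degenerate elliptic on all symmetric matrices.

\subsection{Classical results}
The Dirichlet problem for \eqref{eq} in a ball, with smooth boundary values, has a unique admissible solution smooth up to the boundary. See \cite{CNS,T} for the real case and \cite{Li} for the complex one.

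We use Savin's theorem \cite{Sa}, combined with the Schauder estimates, in the following form.

\begin{lemma}\label{savin}
Let $G$ be degenerate elliptic with $G(0)=0$. Suppose that $DG\ge c_0I$ and $\|G\|_{C^2}\le1/c_0$ on $\{|M|\le c_0\}$. There are $\ve_0,\alpha,C>0$, depending only on $c_0$ and the dimension, such that every solution of $G(D^2w)=0$ in $B_1$ with $|w|\le\ve_0$ satisfies $\|w\|_{C^{2,\alpha}(B_{1/2})}\le C\sup_{B_1}|w|$.
\end{lemma}

Suppose next that $u\in C^{1,1}$ is admissible and solves \eqref{eq} almost everywhere. By \eqref{lin} it solves the uniformly elliptic Bellman equation
\begin{equation}\label{bellman}
\inf_M F^{ij}(M)u_{ij}=1,
\end{equation}
where $M$ runs over the essential range of $D^2u$. The Evans-Krylov theorem \cite[Chapter 6]{CC} applies to \eqref{bellman}, and so $u$ is smooth.

\subsection{Symmetric functions}
Until the end of Section \ref{entire}, $P$ is as in (R) or (C). Let $n=2m$, and let $V=\R^m$ or $V=\C^m$, respectively. For $X=(x,y)\in V\times V$ put
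\[
r=|x|,\qquad s=|y|,\qquad t=r/s,\qquad \Sigma=\{r\le s\}.
\]
A function is {\it biradial} if it depends only on $(r,s)$. It is {\it symmetric} if it is also invariant under exchanging $r$ and $s$. We write $\diag(A,B)$ for the matrix equal to $AI$ on the first factor and $BI$ on the second.

We have $m\ge p$ in case (R) and $m\ge n-k+1$ in case (C). Hence admissible functions are subharmonic in $x$ and in $y$ separately. A symmetric solution in a ball is therefore nondecreasing in $r$ and in $s$. It also satisfies $Du(0)=0$ and $D^2u(0)=I$.

For smooth biradial $u$ with $D^2u\in\overline\Gamma$ we have
\begin{equation}\label{lap}
|D^2u|\le C\Delta u.
\end{equation}
In case (R) this is fact (3). In case (C), write $D^2u=\diag(u_r/r,u_s/s)+Z$, where $Z$ is supported on the real span of $(x,0)$ and $(0,y)$. Then $|Z|\le2|Z^*|$. Since $m\ge2$, the numbers $u_r/r$ and $u_s/s$ are eigenvalues of $(D^2u)^*$. So \eqref{lap} again follows from (3).

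\subsection{Normalized coordinates}
The polynomial $\Pi(A,B)=P(\diag(A,B))$ is symmetric and homogeneous, and has nonnegative coefficients. The lowest power of $B$ in it is $B^l$, where $l=\binom mp$ in case (R) and $l=k-m$ in case (C). In both cases $1\le l<N$.

For $L\ge1$ define $A=A_L$ and $B=B_L$ by
\[
\Pi(A,B)=1,\qquad A=L^2B.
\]
Then $A_L$ increases continuously from $1$ to $\infty$, $B_L$ decreases from $1$ to $0$, and
\begin{equation}\label{AB}
A_L\le L^2,\qquad B_L\ge L^{-2}.
\end{equation}
Given $h>0$ and $L$, we use the {\it normalized coordinates}
\[
\tilde x=\sqrt{A/h}\;x,\qquad \tilde y=\sqrt{B/h}\;y,\qquad\text{so that}\quad t=\frac{\tilde r}{L\tilde s}.
\]
Balls about the origin in these coordinates are denoted by $\B_\rho$. We put $Q=\frac12(\tilde r^2+\tilde s^2)$. The closed ball $\overline\B_1$ is the ellipsoid
\[
E(h,L)=\{Ar^2+Bs^2\le h\}.
\]

Let $T=\diag(\sqrt A,\sqrt B)$ and $F_L(M)=F(TMT)$, and let $\succeq_L$ denote the corresponding order. If $u$ is a solution, then $u/h$ solves $F_L=1$ in normalized coordinates, and so does $Q$.

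The polynomials $F_L^N$ take values in $[0,2^N]$ on $\{0\le M\le2I\}$, so their coefficients are bounded independently of $L$. The polynomial $\Pi_L(a,b)=\Pi(Aa,Bb)$ is a convex combination of the monomials $a^{N-j}b^j$ with $j\ge l$. It tends to $a^{N-l}b^l$ as $L\to\infty$. In particular
\begin{equation}\label{mono}
\Pi_L(a,b)\ge a^Nb\qquad\text{if }0<a\le1\le b.
\end{equation}
By invariance, $DF_L(I)$ is a multiple of the identity on each factor. So the linearization of $F_L$ at $I$ converges to
\[
\LL_\infty=\frac{(N-l)\Delta_{\tilde x}+l\,\Delta_{\tilde y}}{N\dim_\R V}.
\]
Thus, for large $L$, the operators $F_L$ are uniformly elliptic and uniformly smooth in a fixed neighborhood of $I$. Lemma \ref{savin} applies to $\hat F_L(I+\,\cdot\,)$, defined from $F_L$ as above, with constants independent of $L$.

\section{Barriers}\label{barriers}

\subsection{A homogeneous subsolution}
We begin with a criterion for admissibility.

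\begin{lemma}\label{crit}
Let $0<B\le A$ and $\xi=(\xi',\xi'')\in V\times V$. Put $\theta_1=|\xi'|^2/A$ and $\theta_2=|\xi''|^2/B$. Then $\diag(A,B)-\xi\otimes\xi\in\Gamma$, provided that
\begin{align*}
&\frac{\theta_1}{1+(p-1)B/A}+\frac{\theta_2}{p}<1&&\text{in case {\rm(R)}},\\
&\theta_1\le\theta_2\quad\text{and}\quad\theta_1+\theta_2<\frac{2n}{k}&&\text{in case {\rm(C)}}.
\end{align*}
\end{lemma}

\begin{proof}
In case (R) the condition says that the matrix becomes positive definite after adding $(p-1)BI$. So its smallest eigenvalue exceeds $-(p-1)B$. By interlacing, all other eigenvalues are at least $B$.

In case (C), $(\xi\otimes\xi)^*$ has complex rank one and eigenvalue $|\xi|^2/2$, so $P$ is affine in this direction. For $0\le\sigma\le1$,
\[
P\big(\diag(A,B)-\sigma\,\xi\otimes\xi\big)=\Pi-\frac{\sigma}{2m}\big(\theta_1A\,\de_A\Pi+\theta_2B\,\de_B\Pi\big).
\]
Since $\Pi$ is symmetric with nonnegative coefficients and $B\le A$, we have $B\,\de_B\Pi\le A\,\de_A\Pi$. These two quantities add up to $k\Pi$. As $\theta_1\le\theta_2$, the right-hand side is at least $\Pi\,\big(1-\frac{k}{2n}(\theta_1+\theta_2)\big)>0$. Hence the whole segment lies in $\Gamma$.
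\end{proof}

We now fix an exponent $\gamma>0$. In case (C) we take any $\gamma<2(n-k)/k$. In case (R) we require
\begin{equation}\label{gamma}
(\gamma+2)\left(\frac{t^\gamma}{1+(p-1)t^{\gamma+2}}+\frac1p\right)<1+t^\gamma\qquad\text{for }0\le t\le1.
\end{equation}
The first fraction is at most $(p-1)^{-\gamma/(\gamma+2)}$, so any given $\gamma$ works for large $p$. The value $\gamma=2$ works for all $p\ge8$. Indeed, for $p=8$ and $\tau=t^2$ the condition reads
\[
14\tau^3+7\tau^2-6\tau+1>0.
\]
This is clear for $\tau\le1/7$. For $\tau>1/7$, write the left-hand side as $(3\tau-1)^2+2\tau^2(7\tau-1)$.

For a parameter $\mu\in[1,2]$ define on $\Sigma$
\[
v=\frac{r^2}{2}\,(1+\mu t^\gamma)^{-2/\gamma}.
\]
This function is homogeneous of degree two and of class $C^2$ away from the origin. It satisfies
\begin{equation}\label{vsize}
cr^2\le v\le\frac{r^2}2,\qquad \frac{r^2}2-v\le Cr^2t^\gamma.
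\end{equation}

\begin{proposition}\label{v}
There are $\mu>1$, $c\in(0,1)$ and $C$ such that
\begin{equation}\label{vhess}
D^2v\succeq\diag\big(\max\{1-Ct^\gamma,c\},\ ct^{\gamma+2}\big)\quad\text{on }\Sigma\setminus\{0\},
\end{equation}
and such that $v_r\ge cr$ and $v_s-v_r\ge cr$ on $\{r=s\}$.
\end{proposition}

\begin{proof}
Put $f=(1+\mu t^\gamma)^{-1}$ and $g=1-f$. Then $tf'=-\gamma fg$, and
\[
A_v:=\frac{v_r}r=f^{1+2/\gamma},\qquad B_v:=\frac{v_s}s=t^2g\,f^{2/\gamma}.
\]
Hence $tA_v'=-(\gamma+2)gA_v$ and $tB_v'=(\gamma+2)fB_v$. We differentiate $Dv=(A_vx,B_vy)$, using $Dt=t(x/r^2,-y/s^2)$. This gives
\[
D^2v=\diag(A_v,B_v)-\xi\otimes\xi,\qquad|\xi'|^2=(\gamma+2)gA_v,\quad|\xi''|^2=(\gamma+2)fB_v.
\]

First let $t$ be small. We subtract $\diag((1-Kg)A_v,\ve B_v)$ from $D^2v$. What remains is
\[
\diag(KgA_v,(1-\ve)B_v)-\xi\otimes\xi,\qquad\text{with}\quad\theta_1=\frac{\gamma+2}K,\quad\theta_2=\frac{(\gamma+2)f}{1-\ve}.
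\]
In case (R) we have $\gamma+2<p$, by \eqref{gamma} at $t=0$. In case (C) we have $\gamma+2<2n/k$. Thus we can fix $K$ large, then $\ve$ and $t_0$ small, so that for $0<t\le t_0$ and all $\mu\in[1,2]$, Lemma \ref{crit} applies and $Kg\le\frac12$. This proves \eqref{vhess} for $t\le t_0$, the case $t=0$ following by continuity.

Next let $t_0\le t\le1$ and $\mu=1$. Then $B_v/A_v=t^{\gamma+2}\le1$, and
\[
\theta_1=(\gamma+2)g\le(\gamma+2)f=\theta_2,\qquad\theta_1+\theta_2=\gamma+2.
\]
By the choice of $\gamma$, Lemma \ref{crit} gives $D^2v\in\Gamma$. By compactness there is $c>0$ such that $D^2v\succeq cI$ on this range for all $\mu$ close to $1$. Fix such a $\mu>1$. Increasing $C$ gives \eqref{vhess}. Finally, at $t=1$ we have $B_v=\mu A_v$, which gives the last assertion.
\end{proof}

For the real $k$-Hessian operator the factor $\frac12$ in the proof of Lemma \ref{crit} is absent. For $\mu=t=1$, admissibility of $v$ would require $\gamma+2<n/k$, which is impossible when $k>n/2$.

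\subsection{Comparison in $\Sigma$}
\begin{defn}
A biradial function $w$, continuous on a subset of $\Sigma$ and $C^2$ away from the origin, is a barrier if
\begin{itemize}
\item $w$ is admissible and $F(D^2w)>1$ where $r<s$;
\item $w_s>w_r\ge2r$ where $r=s>0$.
\end{itemize}
\end{defn}

\begin{lemma}\label{comp}
Let $u$ be a symmetric solution and let $z$ be a smooth symmetric function with $\LL z\ge0$. Let $w$ be a barrier on $K\cap\Sigma$, where $K$ is compact and contained in the domains of $u$ and $z$. For $\theta>0$, the maximum of $z+\theta(w-u)$ over $K\cap\Sigma$ is attained on $\de K$.
\end{lemma}

\begin{proof}
Suppose the maximum is attained at an interior point of $K$. If $r<s$ there, \eqref{lin} gives $\LL(z+\theta(w-u))>0$, which is impossible. If $r=s>0$, the field $\de_s-\de_r$ points into $\Sigma$. It annihilates $u$ and $z$ at that point and is positive on $w$, which is again impossible.

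At the origin, $D^2z(0)$ is a multiple of $I$, and it is nonnegative because $\LL z\ge0$. Along $r=s$ we have $w-w(0)\ge2r^2$, while $u-u(0)=r^2+o(r^2)$. So the origin is not a maximum point either.
\end{proof}

Fix $\kappa\in(0,\gamma)$ and put
\[
\delta=\delta(L)=L^{-\kappa},\qquad\tilde v=\frac{Av}{h}=\frac{\tilde r^2}2(1+\mu t^\gamma)^{-2/\gamma}.
\]
In normalized coordinates \eqref{vhess} reads
\begin{equation}\label{vtilde}
D^2\tilde v\succeq_L\diag\big(\max\{1-Ct^\gamma,c\},\ cL^2t^{\gamma+2}\big).
\end{equation}
We call a function $w$ of the normalized coordinates a barrier if $hw$ is one.

\begin{lemma}\label{bar}
{\rm(i)} Let $M\ge1$ and $|\lambda-1|\le M\delta$. Let $\psi$ be a smooth biradial function on a ball $\overline\B_\rho$, with $|D^2\psi|\le M$ and $\LL_\infty\psi\ge1/M$. If $L$ is large, depending on $M$ but not on $\rho$ or $h$, then
\[
w=\lambda\big(\tilde v-\tfrac12\tilde r^2\big)+Q+\delta\psi
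\]
is a barrier.

{\rm(ii)} There is $K_0$ such that $\frac12\tilde v+\frac{K_0}2\tilde s^2$ is a barrier for all large $L$.
\end{lemma}

\begin{proof}
(i) In the original coordinates, $hw=\lambda Av+\frac B2s^2+\phi$ with $|D\phi|\le CM\delta Ar$ on $\{r=s\}$. Since $A\to\infty$ and $\delta\to0$, the conditions on $\{r=s\}$ follow from Proposition \ref{v}.

It remains to show that $w$ is admissible with $F_L(D^2w)>1$. We divide the proof into two cases, with $\ve=\ve(M)$ small.

\smallskip\noindent{\bf Case 1.} $t^\gamma\le\ve\delta$.
By \eqref{vtilde}, $D^2w\succeq_LI+\delta D^2\psi-C\ve\delta I$. Taylor expansion at $I$ gives
\[
F_L(D^2w)\ge1+\delta\big(M^{-1}-C\ve-o(1)\big)>1.
\]

\smallskip\noindent{\bf Case 2.} $t^\gamma\ge\ve\delta$.
Now $M\delta\le(M/\ve)t^\gamma$, and $L^2t^2\ge L^2(\ve\delta)^{2/\gamma}$, which tends to infinity because $\kappa<\gamma$. Therefore \eqref{vtilde} gives
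\[
D^2w\succeq_L\diag(a',1+\Theta t^\gamma),\qquad a'=\max\{1-C't^\gamma,c/2\},
\]
where $C'=C'(M)$ and $\Theta\to\infty$ as $L\to\infty$. We have $(a')^{-N}\le1+C''t^\gamma$ on $0\le t\le1$, with $C''=C''(M)$. So \eqref{mono} gives $F_L(D^2w)>1$ for large $L$.

\smallskip
(ii) The normalized Hessian is $\succeq_L\diag(c/2,K_0)$. By \eqref{mono} it suffices to take $K_0=(4/c)^N$. The conditions on $\{r=s\}$ hold as before.
\end{proof}

\section{Main estimates}\label{estimates}

\begin{defn}
A symmetric solution $u$ in a ball containing $E(h,L)$ is $(h,L)$-close if, for some constant $u_0$, the function $\tilde u=(u-u_0)/h$ satisfies
\begin{equation}\label{close}
\tilde u\le Q+\delta\ \ \text{in }\overline\B_1,\qquad\tilde u\ge\tilde v+\tfrac12\tilde s^2-\delta\ \ \text{in }\overline\B_1\cap\Sigma.
\end{equation}
\end{defn}

If $\delta\le\frac18$, then \eqref{close} implies
\begin{equation}\label{axis}
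u-u(0)\le h\ \text{ in }E(h,L),\qquad u(0,y)-u(0)\ge\frac h4\ \text{ when }|y|^2=\frac hB.
\end{equation}

Away from $\{\tilde y=0\}$ the two bounds in \eqref{close} nearly agree. For fixed $\eta_0>0$ and large $L$, the set $\B_1\cap\{\tilde s\ge\eta_0\}$ lies in $\Sigma$. On this set \eqref{vsize} gives
\begin{equation}\label{away}
-\delta-C(L\eta_0)^{-\gamma}\le\tilde u-Q\le\delta,\qquad\text{where }L^{-\gamma}=o(\delta).
\end{equation}
By Lemma \ref{savin}, for each compact $K\subset\B_1\setminus\{\tilde y=0\}$ and all $L\ge L(K)$,
\begin{equation}\label{reg}
\|\tilde u-Q\|_{C^{2,\alpha}(K)}\le C(K)\,\delta.
\end{equation}

\subsection{$C^0$ estimate}

\begin{proposition}\label{improve}
There are $\eta\in(0,\frac18)$ and $C_1$ with the following property. If $L$ is sufficiently large and $u$ is $(h,L)$-close, then $u$ is $(\eta^2h,L')$-close for some $L'$ with
\[
|L'/L-1|\le C_1\delta(L).
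\]
\end{proposition}

\begin{proof}
A biradial solution of $\LL_\infty\psi=0$ in $\B_1$ with $|\psi|\le1$ has an expansion
\begin{equation}\label{taylor}
\Big|\psi-\psi(0)-\frac{\mathfrak a}2\tilde r^2-\frac{\mathfrak b}2\tilde s^2\Big|\le C_0|\tilde X|^3\quad\text{in }\B_{1/2}.
\end{equation}
Here $|\mathfrak a|,|\mathfrak b|\le C_0$ and $(N-l)\mathfrak a+l\mathfrak b=0$, and $C_0$ is universal. Fix $\eta<\frac18$ with $C_0(2\eta)^3\le\eta^2/8$, and put $C_1=2C_0$.

We also fix $\eta_0>0$ and a smooth biradial function $\zeta>0$ on $\overline\B_{1/2}$ such that
\[
\LL_\infty\zeta<0,\qquad\zeta\le\frac{\eta^2}8\ \text{ in }\B_{1/4},\qquad\zeta\ge C_0+3\ \text{ on }\de\B_{1/2}\cap\{\tilde s\le\eta_0\}.
\]
To obtain $\zeta$, take the $\LL_\infty$-harmonic extension of a smooth function $0\le\chi\le C_0+3$ on $\de\B_{1/2}$, equal to $C_0+3$ for $\tilde s\le\eta_0$ and to $0$ for $\tilde s\ge2\eta_0$. It tends to zero uniformly in $\B_{1/4}$ as $\eta_0\to0$. Then add $\frac{\eta^2}{16}(1-|\tilde X|^2)$.

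Suppose that the proposition fails along a sequence with $L\to\infty$; we omit the index. By \eqref{away} and \eqref{reg}, a subsequence of $(\tilde u-Q)/\delta$ converges in $C^2_{\rm loc}(\B_1\setminus\{\tilde y=0\})$. The limit $\psi$ is biradial, with $|\psi|\le1$ and $\LL_\infty\psi=0$. The subspace $\{\tilde y=0\}$ has codimension at least two, so it is removable, and $\psi$ satisfies \eqref{taylor}.

\smallskip\noindent{\it Upper bound.} Put $w^+=Q+\delta(\psi+\zeta)$. For large $L$ this function is admissible and $F_L(D^2w^+)<1$ in $\overline\B_{1/2}$. On $\de\B_{1/2}$ we have $\tilde u\le w^+$. Indeed, where $\tilde s\ge\eta_0$ this follows from the convergence and $\zeta>0$. Where $\tilde s\le\eta_0$ it follows from \eqref{close}, as $\psi+\zeta\ge1$ there. By the comparison principle, $\tilde u\le w^+$ in $\B_{1/2}$.

\smallskip\noindent{\it Lower bound.} Put
\begin{align*}
w^-&=(1+\delta\mathfrak a)\big(\tilde v-\tfrac12\tilde r^2\big)+Q+\delta(\psi-\zeta)\\
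&=(1+\delta\mathfrak a)\tilde v+\tfrac12\tilde s^2+\delta\big(\psi-\tfrac{\mathfrak a}2\tilde r^2-\zeta\big).
\end{align*}
By Lemma \ref{bar}(i), this is a barrier for large $L$. On $\de\B_{1/2}\cap\{\tilde s\ge\eta_0\}$ we have $w^-\le Q+\delta(\psi-\zeta)\le\tilde u$, by the convergence. On $\de\B_{1/2}\cap\Sigma\cap\{\tilde s\le\eta_0\}$,
\[
w^--\tilde v-\tfrac12\tilde s^2=\delta\big[\mathfrak a\big(\tilde v-\tfrac12\tilde r^2\big)+\psi-\zeta\big]\le-\delta,
\]
so $w^-\le\tilde u$ by \eqref{close}. Lemma \ref{comp} with $z=0$ gives $w^-\le\tilde u$ in $\B_{1/2}\cap\Sigma$.

\smallskip
Combining the two bounds with \eqref{taylor}, we obtain
\begin{align*}
\tilde u-\delta\psi(0)&\le\frac{1+\delta\mathfrak a}2\tilde r^2+\frac{1+\delta\mathfrak b}2\tilde s^2+\frac{\eta^2\delta}4&&\text{in }\B_{2\eta},\\
\tilde u-\delta\psi(0)&\ge(1+\delta\mathfrak a)\tilde v+\frac{1+\delta\mathfrak b}2\tilde s^2-\frac{\eta^2\delta}4&&\text{in }\B_{2\eta}\cap\Sigma.
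\end{align*}
Define $L'$ by $A_{L'}=(1+\delta\mathfrak a)A_L$. Then $\Pi_L(1+\delta\mathfrak a,B_{L'}/B_L)=1$. Since $(N-l)\mathfrak a+l\mathfrak b=0$, this gives
\[
B_{L'}=(1+\delta\mathfrak b+o(\delta))B_L.
\]
For large $L$ it follows that $|L'/L-1|\le C_1\delta$, that $\delta(L')\ge\delta/2$, and that $E(\eta^2h,L')\subset\B_{2\eta}$. The function $v$ does not depend on $L$. Hence the two inequalities above show that $u$ is $(\eta^2h,L')$-close. This is a contradiction.
\end{proof}

\subsection{$C^2$ estimate}
The bound \eqref{reg} says nothing about the wall. There we use second differences. Let $u_\varrho$ be the convolution of $u$ with a fixed nonnegative radial mollifier, scaled to have support in $B_\varrho$ in the original coordinates.

\begin{proposition}\label{second}
There is $C_2$ such that for every $\tau\in(0,\frac18)$ the following holds for all $L\ge L(\tau)$. If $u$ is $(h,L)$-close, $E=E(h,L)$ and $16A\varrho^2\le\tau^2h$, then
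\[
\sup_{\tau E\cap\Sigma}(u_\varrho-u)\le A\varrho^2+C_2\tau^2\sup_{\frac12E\cap\Sigma}(u_\varrho-u).
\]
\end{proposition}

\begin{proof}
The function $z=u_\varrho-u$ is symmetric, and it is nonnegative because $u$ is subharmonic. By concavity $F(D^2u_\varrho)\ge1$, so \eqref{lin} gives $\LL z\ge0$. Let $S$ be the supremum of $z$ over $\frac12E\cap\Sigma$; we may assume $S>0$. Consider the thin cylinder
\[
K=\{\tilde r\le\tfrac14,\ \tilde s\le\tau\},\qquad\text{so that}\quad\tau E\subset K\subset\tfrac12E.
\]
By \eqref{reg}, for large $L$ we have $|D^2\tilde u|\le2$ on $\B_{1/2}\cap\{\tilde s\ge\tau/2\}$. Hence $|D^2u|\le2A$ there, in the operator norm. By the restriction on $\varrho$, we get $z\le A\varrho^2$ on $K\cap\{\tilde s=\tau\}$.

Let $w=\frac12\tilde v+\frac{K_0}2\tilde s^2$ be the barrier of Lemma \ref{bar}(ii), and put
\[
\Xi=\tilde u-w+(K_0+1)\tau^2.
\]
Take $L$ so large that $\delta\le\tau^2$. Then \eqref{close} and \eqref{vsize} give
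\[
\Xi\ge\tfrac12\tilde v\ge\tfrac c2\tilde r^2\ \text{ on }K\cap\Sigma,\qquad\Xi\le(K_0+3)\tau^2\ \text{ on }\tau E\cap\Sigma.
\]
Thus $z-32c^{-1}S\,\Xi\le A\varrho^2$ on both parts of $\de K\cap\Sigma$. By Lemma \ref{comp} the same holds in $K\cap\Sigma$. Restricting to $\tau E$ proves the claim with $C_2=32(K_0+3)/c$.
\end{proof}

\section{Entire solutions}\label{entire}

We now prove Theorem \ref{main} with $a=2/\kappa$. Since $\kappa<\gamma$ is arbitrary, the choices of $\gamma$ in Section \ref{barriers} give the stated ranges of $a$.

Fix an integer $J$ such that $\tau=\eta^J$ satisfies $C_2\tau^2\le\tau/2$. Then fix $L_*$ so large that for all $L\ge L_*/2$:
\begin{itemize}
\item Propositions \ref{improve} and \ref{second} apply;
\item $B_L\le\frac14$ and $\delta(L)\le\frac18$;
\item $(1-C_1\delta(L))^{J}\ge\frac23$ and $(1+C_1\delta(L))^{J}\le\frac32$.
\end{itemize}
Constants below may depend on these choices, but not on the large parameter $\Lambda$ introduced next.

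\subsection{A Dirichlet problem}
Take $L=\Lambda\gg L_*$ and $h=B=B_\Lambda$. Then $\tilde s=s$, and $E(h,\Lambda)$ lies in the closed unit ball. Let $W$ be the symmetric function equal to $Av+\frac B2s^2$ on $\Sigma$. By \eqref{vsize} and $A\ge B$, we have $W\le\frac12(Ar^2+Bs^2)$ everywhere.

On the ball of radius $3$ the function $W$ has Lipschitz constant at most $CA$. By mollifying we obtain a smooth symmetric $\varphi$ such that, on the ball of radius $2$,
\[
|\varphi-W|\le\delta h/4,\qquad\|\varphi\|_{C^2}\le\Lambda^C.
\]
Let $u$ be the solution in that ball with boundary values $\varphi$. It is symmetric by uniqueness.

The functions $\varphi\pm\Lambda^{C'}(|X|^2-4)$, with $C'$ large, are a subsolution and a superharmonic function, respectively. They bound $Du$ on the boundary. Since $\LL(\de_eu)=0$ for every direction $e$, we conclude that
\begin{equation}\label{grad}
|Du|\le\Lambda^C.
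\end{equation}

Comparison with the quadratic solution gives $u/h\le Q+\delta/4$. By Lemma \ref{bar}(i), $\tilde v+\frac12\tilde s^2+\frac\delta8\tilde s^2$ is a barrier. On the boundary sphere it exceeds $u/h$ by at most $3\delta/4$. By Lemma \ref{comp} the same is true inside. Hence $u$ is $(h,\Lambda)$-close.

\subsection{Iteration}
Apply Proposition \ref{improve} repeatedly, as long as the current value of $L$ is at least $L_*$. This process must stop. Otherwise the ellipsoids shrink to the origin, and \eqref{axis} together with $B_L\le\frac14$ gives points $y\to0$ with $u(0,y)-u(0)\le|y|^2/4$. This contradicts $D^2u(0)=I$.

Suppose it stops after $I_\Lambda$ steps. Put $\sigma^2=\eta^{2I_\Lambda}B_\Lambda$ and
\[
U_\Lambda(X)=\frac{u(\sigma X)-u(0)}{\sigma^2}.
\]
We number the steps in the reverse order. Then $U_\Lambda$ is a symmetric solution which is $(\eta^{-2i},L_i)$-close for $0\le i\le I_\Lambda$, where
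\[
L_*/2\le L_i,\qquad L_0<L_*,\qquad L_{I_\Lambda}=\Lambda.
\]
Since $\delta(L)=L^{-\kappa}$, Proposition \ref{improve} gives $|L_{i+1}^\kappa-L_i^\kappa|\le C$. With \eqref{AB} this yields
\begin{equation}\label{slow}
\max\{A_{L_i},B_{L_i}^{-1}\}\le L_i^2\le C(1+i)^a.
\end{equation}
In particular $\Lambda^2\le C(1+I_\Lambda)^a$, so $I_\Lambda\to\infty$ as $\Lambda\to\infty$. Moreover \eqref{grad} becomes
\begin{equation}\label{grad2}
|DU_\Lambda|\le C(1+I_\Lambda)^C\eta^{-I_\Lambda}.
\end{equation}

Let $E_i=E(\eta^{-2i},L_i)$ and
\[
S_i=\sup_{\frac12E_i\cap\Sigma}\big((U_\Lambda)_\varrho-U_\Lambda\big).
\]
By the choice of $L_*$ we have $\frac12\le L_i/L_{i+J}\le2$, and so $\frac12E_i\subset\tau E_{i+J}$. By \eqref{slow} there is $\varrho_0>0$, independent of $i$ and $\Lambda$, such that Proposition \ref{second} applies on every $E_i$ when $\varrho\le\varrho_0$. It gives
\[
S_i\le C(1+i)^a\varrho^2+\frac\tau2S_{i+J}\qquad(i+J\le I_\Lambda).
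\]
We iterate this inequality and bound the last term by \eqref{grad2}. Recalling that $\tau=\eta^J$, we find
\begin{equation}\label{Si}
S_i\le C(1+i)^a\varrho^2+C(i)\,(1+I_\Lambda)^C\,2^{-I_\Lambda/J}\varrho.
\end{equation}
For fixed $i$, the last term tends to zero as $\Lambda\to\infty$.

\subsection{Passing to the limit}
By \eqref{slow}, $\frac12E_i$ contains the round ball of radius
\[
R_i=c\,\eta^{-i}(1+i)^{-a/2}.
\]
By symmetry, \eqref{Si} bounds $(U_\Lambda)_\varrho-U_\Lambda\ge0$ on this whole ball. By monotonicity and \eqref{axis}, we also have $0\le U_\Lambda\le\eta^{-2i}$ there.

Thus, for fixed $\varrho$, the functions $(U_\Lambda)_\varrho$ are locally bounded and equi-Lipschitz. They approximate $U_\Lambda$ by \eqref{Si}. So a subsequence of $U_\Lambda$ converges locally uniformly to a symmetric entire function $U$, with
\[
0\le U_\varrho-U\le C(1+i)^a\varrho^2\quad\text{for }|X|<R_i,\ \varrho\le\varrho_0.
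\]
Dividing by $\varrho^2$ and letting $\varrho\to0$ gives $\Delta U\le C(1+i)^a$ on this ball, in the sense of distributions. Applying \eqref{lap} to $U_\varrho$, and noting that $R_i\ge c\,2^i$, we obtain
\[
|D^2U|\le C\log^a(2+|X|).
\]
By stability, $U$ is a viscosity solution of $\hat F(D^2U)=0$. Being locally $C^{1,1}$, it is admissible and solves \eqref{eq} almost everywhere. By \eqref{bellman} it is smooth.

By \eqref{axis}, \eqref{slow} and monotonicity in $r$ and $s$,
\[
U(X)\ge\tfrac14\eta^{-2i}\qquad\text{whenever }|X|\ge C\eta^{-i}(1+i)^{a/2}.
\]
Choosing the largest such $i$ gives the lower bound in \eqref{bounds}.

Finally, the only symmetric quadratic solution vanishing at the origin is $\frac12|X|^2$. But \eqref{axis} for $i=0$, with $B_{L_0}\le\frac14$, shows that $U(0,y)\le1$ for $|y|=2$. Hence $U$ is not quadratic, and Theorem \ref{main} is proved.\qed

\section{Liouville theorem}\label{liouville}

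\begin{proof}[Proof of Theorem \ref{lio}]
All constants depend only on $P$. Since $\Lambda\ge2$, they can be absorbed into powers of $\Lambda$. Let $d$ be the real dimension, $G=\log P$, $H=(D^2u)^*$, and $\LL_G=G^{ij}(D^2u)\de_{ij}$.

\smallskip\noindent{\it Step 1: structure.}
Let $M=D^2u(X)$, let $Y$ be symmetric, and let $e_i$ be as in fact (2). Put $e=\max|e_i|$. Then $eM\pm Y\in\overline\Gamma$, so fact (3) gives $|Y^*|\le Ce\Lambda$. Hence
\[
-D^2G(M)[Y,Y]=\sum e_i^2\ge\frac{|Y^*|^2}{C\Lambda^2},\qquad DG(M)[Y]=\sum e_i\ge\frac{\tr Y}{C\Lambda}\ \text{ if }Y\ge0.
\]
Also $|DG|+|D^2G|\le\Lambda^C$ at $M$, and $G$ depends only on $M^*$. Differentiating $G(D^2u)=0$ twice, we get
\[
\LL_Gu_{\nu\nu}\ge0\ \text{ for all }\nu,\qquad\LL_G\Delta u\ge\Lambda^{-C}|DH|^2,\qquad|\LL_GH|\le\Lambda^C|DH|^2.
\]
Consequently there is $C_3$ such that, for any value $H_0$ of $H$,
\begin{equation}\label{super}
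\LL_G\big(-\Delta u+\Lambda^{-C_3}|H-H_0|^2\big)\le0.
\end{equation}

\smallskip\noindent{\it Step 2: choice of a scale.}
Let $\ve=\Lambda^{-K}$, with $K$ large to be chosen. The function $\omega(\rho)=\max_{\overline B_\rho}\Delta u$ is nondecreasing, with values in $[0,C\Lambda]$. So there is $j$ with
\[
1\le j\le C\Lambda/\ve,\qquad\omega(\ve^j)-\omega(\ve^{j+1})\le\ve.
\]
Replace $u$ by $\ve^{-2j}u(\ve^jX)$. There is then a point $X_0$ with $|X_0|\le\ve$ and $\Delta u\le\Delta u(X_0)+\ve$ in $B_1$. Put $H_0=H(X_0)$ and
\[
Z=\Delta u(X_0)+\ve-\Delta u+\Lambda^{-C_3}|H-H_0|^2.
\]
Then $Z\ge0$, $Z(X_0)=\ve$, and $\LL_GZ\le0$ by \eqref{super}.

\smallskip\noindent{\it Step 3: $H$ is nearly constant in measure.}
Let $G_0=DG(H_0)$. Consider the ellipsoids
\[
\mathcal E_\rho=X_0+\rho\,\Lambda^{-C_4}G_0^{1/2}B_1,
\]
with $C_4$ so large that $\mathcal E_4\subset B_1$. There is $C_5$ such that
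\begin{equation}\label{ell}
\tfrac12G_0\le DG(D^2u)\le2G_0\qquad\text{wherever }|H-H_0|\le\Lambda^{-C_5}.
\end{equation}
For large $K$ this applies wherever $Z\le\sqrt\ve$. In coordinates which make $\mathcal E_1$ the unit ball, $\min\{Z,\sqrt\ve\}$ is therefore a viscosity supersolution of Pucci's equation with constants $\frac12$ and $2$. The weak Harnack inequality \cite[Theorem 4.8]{CC} gives
\[
|\{Z\ge\sqrt\ve\}\cap\mathcal E_2|\le C\ve^{\sigma}|\mathcal E_2|,\qquad\sigma=\sigma(d)>0.
\]
Since $|H-H_0|\le C\Lambda$ everywhere, it follows that
\[
\Big(\frac1{|\mathcal E_2|}\int_{\mathcal E_2}|H-H_0|^d\Big)^{1/d}\le\Lambda^C\ve^{\sigma'},\qquad\sigma'=\sigma'(d)>0.
\]

\smallskip\noindent{\it Step 4: $H$ is nearly constant.}
If $b^{ij}\phi_{ij}\ge0$ in $B_1$ and $I\le(b^{ij})\le\Theta I$, then
\[
\sup_{B_{1/2}}\phi\le C\Theta\|\phi^+\|_{L^d(B_1)}.
\]
This is the local maximum principle \cite[Theorem 9.20]{GT}. For the dependence on $\Theta$, put $\Phi=(1-|X|^2)^2\phi$. On the upper contact set of $\Phi^+$ we have $|D\Phi|\le\Phi/(1-|X|)$, which gives $b^{ij}\Phi_{ij}\ge-C\Theta\phi^+$ there. The Alexandrov estimate then yields the claim.

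Apply this on $\mathcal E_2$ to the subsolutions $\langle(H-H_0)\nu,\nu\rangle$, $|\nu|=1$. We get $H-H_0\le\Lambda^C\ve^{\sigma'}I$ in $\mathcal E_1$. By concavity $\tr(G_0(H-H_0))\ge0$, and therefore
\[
|H-H_0|\le\Lambda^C\ve^{\sigma'}\quad\text{in }\mathcal E_1.
\]
Now fix $K$ so large that \eqref{ell} holds throughout $\mathcal E_1$ and that $B_\ve\subset\mathcal E_{1/2}$. In the coordinates of Step 3, equation \eqref{bellman} has universal ellipticity ratio. The Evans-Krylov estimate gives $[D^2u]_{C^\alpha(B_\ve)}\le\Lambda^C$ with $\alpha=\alpha(d)$.

We return to the original scale, and use $|D^2u|\le\Lambda$ for $|X|\ge\ve^{j+1}$. This gives
\[
|D^2u(X)-D^2u(0)|\le\Lambda^C\ve^{-(j+1)}|X|^\alpha\quad\text{in }B_1.
\]
Since $j\le C\Lambda^{K+1}$, this proves \eqref{EK}.

\smallskip
For an entire solution with $|D^2u|\le C\log^a(2+|X|)$, apply \eqref{EK} to $R^{-2}u(RX)$. We obtain
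\[
|D^2u(X)-D^2u(0)|\le\exp(C\log^{aq}R)\,(|X|/R)^\alpha.
\]
If $aq<1$, the right-hand side tends to zero as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $h$ be a large regular value of $u$. Let $\Omega$ be the component of $\{u<h\}$ containing the origin, and let $R$ be its diameter. The growth condition gives $R^2\le Ch\log^bh$. On $\Omega/R$ put
\[
U(X)=R^{-2}(u(RX)-h),\qquad\theta=-U(0)\ge c\log^{-b}h.
\]

For the $k$-Hessian equation, \cite[Proposition 3.1]{HJ} states that
\[
-U\le C\,\mathrm{dist}(\cdot,\de(\Omega/R))^\beta,
\]
with $C,\beta>0$ depending only on $n$ and $k$. In particular $\theta\le C$. The interior gradient estimate \cite[Theorem 3.2]{CW} then gives $|DU|\le K:=C\theta^{-1/\beta}$ on $\{U<-\theta/4\}$, and we may assume $K\ge1$.

Choose a regular value $-\theta'$ of $U$ with $\theta/4<\theta'<\theta/3$. On $\{U(KX)<-\theta'\}$ the function $\hat U=K^{-2}(U(KX)+\theta')$ is a solution with zero boundary values and universally bounded $C^1$ norm. By \cite[Theorem 1.5]{CW}, $(-\hat U)^4|D^2\hat U|\le C$. Therefore
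\[
|DU|+|D^2U|\le C\theta^{-C'}\quad\text{on }\{U<-\theta/2\},
\]
with $C'=C'(n,k)$. For the $p$-Monge-Amp\`ere equation under condition D, the same bounds follow from \cite[Theorem 1.1]{CD}. That theorem bounds $-U$, $(-U)^{C'}|DU|$ and $(-U)^{C'}|D^2U|$ on a domain of diameter one.

By the gradient bound, $\{U<-\theta/2\}$ contains the ball of radius $c\theta^{C'+1}$ about the origin. Also $R^2=(h-u(0))/\theta\ge ch$. So $|D^2u|\le C\log^{C'b}h$ on a ball of radius at least $h^{1/3}$. Since regular values are dense, $|D^2u|\le C\log^{C'b}(2+|X|)$. Theorem \ref{lio} applies if $C'bq<1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Let $u$ be the solution of Theorem \ref{main}, and choose $X_0$ with $D^3u(X_0)\ne0$. Apply the assumed estimate to $R^{-2}u(X_0+RX)$. This gives
\[
R\,|D^3u(X_0)|\le\Psi(C\log^aR)
\]
for all large $R$, which is the claim.
\end{proof}

\begin{thebibliography}{99}

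\bibitem{ASW} J. Andersson, H. Shahgholian and G. S. Weiss, {\it Uniform regularity close to cross singularities in an unstable free boundary problem}, Comm. Math. Phys. 296 (2010).

\bibitem{BCGJ} J. Bao, J. Chen, B. Guan and M. Ji, {\it Liouville property and regularity of a Hessian quotient equation}, Amer. J. Math. 125 (2003).

\bibitem{CC} L. Caffarelli and X. Cabr\'e, {\it Fully nonlinear elliptic equations}, AMS Colloquium Publications 43, 1995.

\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, {\it The Dirichlet problem for nonlinear second order elliptic equations, III}, Acta Math. 155 (1985).

\bibitem{Ca} E. Calabi, {\it Improper affine hyperspheres of convex type and a generalization of a theorem by K. J\"orgens}, Michigan Math. J. 5 (1958).

\bibitem{CW} K.-S. Chou and X.-J. Wang, {\it A variational theory of the Hessian equation}, Comm. Pure Appl. Math. 54 (2001).

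\bibitem{CD} J. Chu and S. Dinew, {\it Liouville theorem for a class of Hessian equations}, arXiv:2306.13825.

\bibitem{CL} J. Chu and Y. Liu, {\it Quadratic growth rigidity for the complex Monge-Amp\`ere equation}, arXiv:2610.26016.

\bibitem{D} S. Dinew, {\it Interior estimates for $p$-plurisubharmonic functions}, Indiana Univ. Math. J. 72 (2023).

\bibitem{G} L. G\aa rding, {\it An inequality for hyperbolic polynomials}, J. Math. Mech. 8 (1959).

\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{HL} F. R. Harvey and H. B. Lawson, {\it G\aa rding's theory of hyperbolic polynomials}, Comm. Pure Appl. Math. 66 (2013).

\bibitem{HJ} J. Hu and H. Jiao, {\it A Liouville theorem for the real $k$-Hessian equation with a one-sided growth condition}, arXiv:2610.35565.

\bibitem{HS} J. Hu and L. Sheng, {\it Interior $C^2$ estimates and a Liouville theorem for the complex Monge-Amp\`ere equation under a quadratic lower bound}, arXiv:2610.28375.

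\bibitem{J} K. J\"orgens, {\it \"Uber die L\"osungen der Differentialgleichung $rt-s^2=1$}, Math. Ann. 127 (1954).

\bibitem{LRW} M. Li, C. Ren and Z. Wang, {\it An interior estimate for convex solutions and a rigidity theorem}, J. Funct. Anal. 270 (2016).

\bibitem{Li} S.-Y. Li, {\it On the Dirichlet problems for symmetric function equations of the eigenvalues of the complex Hessian}, Asian J. Math. 8 (2004).

\bibitem{P} A. V. Pogorelov, {\it On the improper convex affine hyperspheres}, Geom. Dedicata 1 (1972).

\bibitem{QYZZ} G. Qiu, J. Yan, X. Zhou and R. Zhu, {\it Rigidity for semiconvex entire solutions of Hessian quotient equations}, arXiv:2611.31992.

\bibitem{RS} D. Riebesehl and F. Schulz, {\it A priori estimates and a Liouville theorem for complex Monge-Amp\`ere equations}, Math. Z. 186 (1984).

\bibitem{Sa} O. Savin, {\it Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007).

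\bibitem{SY} R. Shankar and Y. Yuan, {\it Rigidity for general semiconvex entire solutions to the sigma-2 equation}, Duke Math. J. 171 (2022).

\bibitem{T} N. S. Trudinger, {\it On the Dirichlet problem for Hessian equations}, Acta Math. 175 (1995).

\bibitem{W} M. Warren, {\it Nonpolynomial entire solutions to $\sigma_k$ equations}, Comm. Partial Differential Equations 41 (2016).

\bibitem{ZZ} X. Zhou and R. Zhu, {\it Rigidity for convex entire solutions to the $k$-Hessian equation}, arXiv:2609.20445.

\end{thebibliography}

\end{document}
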